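\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\U}{{\mathcal U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}

\begin{document}

\title[Almost coherence of $PD_3$-groups]
{Von Neumann dimension and almost coherence of $PD_3$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open question whether every finitely generated subgroup of a
three-dimensional Poincar\'e duality group is of type $FP_2$. We prove this
for subgroups which are virtually residually $p$ (in particular, linear over
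any field), left-orderable, or limits of torsion-free hyperbolic groups. No
restriction is placed on the ambient group. We also show that, for a given
orientable $PD_3$-group, the question is equivalent to the Atiyah conjecture
for its subgroups of infinite index. We do not settle the question for
arbitrary $PD_3$-groups.
\end{abstract}

\maketitle

\section{\bf Introduction}

A basic theorem of three-dimensional topology, due to Scott \cite{Sc} and
Shalen, states that finitely generated subgroups of 3-manifold groups are
finitely presented. Its proof depends on compressing embedded surfaces.

The algebraic counterparts of closed aspherical 3-manifolds are the
$PD_3$-groups. These are the groups $G$ of type $FP$ with
$$H^3(G;\Z G)\simeq\Z,\qquad H^i(G;\Z G)=0\quad\text{for } i\ne3.$$
They are not known to be finitely presented, so the natural analogue of
Scott's theorem is homological. A group is {\it almost coherent} if all its
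finitely generated subgroups are of type $FP_2$. Whether $PD_3$-groups are
almost coherent is Question 11 in the list of Hillman \cite{H}. The property
$FP_2$ is a hypothesis in the core theorem of Kapovich and Kleiner \cite{KK},
and almost coherence is a hypothesis in the Tits alternative of Boileau and
Boyer \cite{BB}.

In this paper we replace the compression of surfaces by a count of von Neumann
dimensions. For any nontrivial subgroup $H$ of an orientable $PD_3$-group,
Poincar\'e duality embeds the second $L^2$ homology of $H$ into its first
$L^2$ cohomology. If $H$ is finitely generated and has infinite index, it
follows that its relation module is projective of finite von Neumann
dimension. We then give two conditions on $H$, the gap property and the
rounding property, each of which forces such a module to be finitely
generated.

Our main result (Theorem \ref{main} with Proposition \ref{examples}) implies
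that {\it a finitely generated subgroup $H$ of an arbitrary $PD_3$-group is of
type $FP_2$ if a subgroup of finite index in $H$ is residually $p$, is
left-orderable, or is locally embeddable into groups which satisfy the Atiyah
conjecture.} In particular, all virtually residually $p$ $PD_3$-groups are
almost coherent. For such subgroups we also answer Question 14 of \cite{H}, on
infinite abelianization and surface subgroups.

The closest earlier work known to us is that of Kropholler, Linnell and L\"uck
\cite{KLL} and of Jaikin-Zapirain and Linton \cite{JL}. The idea of proving
finite generation of a projective module by bounding its von Neumann dimension
is theirs. They use the Atiyah conjecture for the group itself, and apply it
to groups of homological dimension one and to two-dimensional groups with
vanishing second $L^2$-Betti number, respectively. Here the bound comes from
duality and needs no vanishing hypothesis. The rounding property lets us treat
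residually $p$ groups and limits of hyperbolic groups without knowing the
Atiyah conjecture for them.

These results fall short of a complete answer to Hillman's question. We do not
treat all $PD_3$-groups, or even all residually finite ones, and we obtain
type $FP_2$ rather than finite presentability. Theorem \ref{equiv} shows,
however, that our sufficient condition is also necessary for almost coherence.
A counterexample would have to contain a torsion-free group whose integral
group ring has nonzero elements of arbitrarily small von Neumann rank.

\section{\bf The gap and rounding properties}

In this section we introduce two properties of the von Neumann rank and verify
them for several classes of groups. All groups are countable.

\subsection{Dimension and rank}
For a group $H$ let $\U=\U(H)$ denote the algebra of operators affiliated to
its von Neumann algebra. Every right $\U$-module has a dimension in
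$[0,\infty]$, with $\dim\U=1$. This dimension is additive on short exact
sequences, and the dimension of a directed union is the supremum of the
dimensions; cf.\ \cite[Chapter 8]{Lu2}.

For an $m\times m$ matrix $B$ over $\Z H$ we set $\rk B=\dim(B\,\U^m)$.
Equivalently, $m-\rk B$ is the mass at zero of the spectral measure of
$B^\ast B$. A nonzero matrix has positive rank, and the rank does not change
if $H$ is replaced by a larger group. Additivity of dimension gives
\begin{equation}\label{sub}
\rk A+\rk(1-A)\ge m,
\end{equation}
\begin{equation}\label{syl}
\rk B+\rk(1-A)\le m\qquad\text{if } AB=B.
\end{equation}
We say that $H$ {\it satisfies the Atiyah conjecture} if all matrices over
$\Z H$ have integer rank.

\begin{definition}
A group $H$ has the {\it gap property} if there is $c>0$ such that
$\rk\alpha\ge c$ for every nonzero $\alpha\in\Z H$.

It has the {\it rounding property} if there is an integer $L\ge1$ such that,
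for any square matrices $A,B$ over $\Z H$ with $AB=B$, the interval
$[\rk B,\rk A]$ contains a point of $\frac1L\Z$.
\end{definition}

Both properties pass to subgroups, and both follow from the Atiyah conjecture.

Recall that $H$ is {\it locally embeddable} into a class of groups if for each
finite $S\subset H$ there are a group $\Gamma$ in the class and an injection
$\varphi:S\to\Gamma$ with $\varphi(xy)=\varphi(x)\varphi(y)$ whenever
$x,y,xy\in S$. For example, a direct limit of groups is locally embeddable
into the class of its terms.

\begin{proposition}\label{examples}
(a) Left-orderable groups have the gap property.

(b) A group which is residually a finite $p$-group, for some prime $p$, has
the rounding property with $L=1$.

(c) Fix $L\ge1$. Suppose that $H$ is locally embeddable into the class of
groups $\Gamma$ such that all matrices over $\Z\Gamma$ have rank in
$\frac1L\Z$. Then $H$ has the rounding property.
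\end{proposition}

Statement (a) is a theorem of Linnell \cite{Li}: for such a group every
nonzero element of the group ring acts injectively on $\ell^2(H)$, and so has
rank one. The other two statements are proved below.

\subsection{Proof of (b)}
Let $\rho(A)$ denote the rank over $\F_p$ of the image of $A$ under the
augmentation $\Z H\to\F_p$. We first recall the inequality
\begin{equation}\label{modp}
\rk A\ge\rho(A);
\end{equation}
compare \cite{BLLS}. Choose a decreasing sequence of normal subgroups $H_i$ of
$p$-power index with trivial intersection, and put $Q_i=H/H_i$. The matrix $A$
has a square submatrix of size $\rho(A)$ whose augmentation is invertible over
$\F_p$. The ring $\F_pQ_i$ is local with residue field $\F_p$, so this
submatrix is invertible over $\F_pQ_i$.

Hence the integer matrix by which $A$ acts on $(\Z Q_i)^m$ has rank at least
$\rho(A)|Q_i|$ modulo $p$, and therefore also over $\Q$. By L\"uck's
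approximation theorem \cite{Lu1}, these rational ranks divided by $|Q_i|$
converge to $\rk A$. This proves (\ref{modp}).

Now suppose that $AB=B$. Applying (\ref{syl}), and then (\ref{modp}) to $1-A$
and to $A$, we obtain
$$\rk B\ \le\ m-\rk(1-A)\ \le\ m-\rho(1-A)\ \le\ \rho(A)\ \le\ \rk A.$$
Thus the integer $\rho(A)$ lies in the required interval. \qed

\subsection{Proof of (c)}
Exhaust $H$ by finite sets $S_1\subset S_2\subset\dots$ and choose local
embeddings $\varphi_i:S_i\to\Gamma_i$. A matrix $X$ over $\Z H$ determines,
for all large $i$, a matrix $X_i$ over $\Z\Gamma_i$. The operator norms of the
$X_i$ are bounded independently of $i$.

For fixed $k$ and large $i$ the von Neumann traces of $(X_i^\ast X_i)^k$ and
of $(X^\ast X)^k$ are equal, because both are computed from the same finite
part of the multiplication table. Hence the spectral measures converge weakly.
Since $\{0\}$ is a closed set, we get the inequality usually attributed to
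Kazhdan:
\begin{equation}\label{kaz}
\liminf_{i\to\infty}\rk X_i\ge\rk X.
\end{equation}

Suppose that $AB=B$. Then $A_iB_i=B_i$ for large $i$. The numbers $\rk B_i$
belong to the finite set $[0,m]\cap\frac1L\Z$, so along a subsequence they
have a constant value $q$. By (\ref{kaz}) we have $q\ge\rk B$. By (\ref{syl})
we have $q\le m-\rk(1-A_i)$ along this subsequence. Using (\ref{kaz}) for
$1-A$ and then (\ref{sub}), we find
$$q\le m-\rk(1-A)\le\rk A.$$
This completes the proof. \qed

\subsection{Examples}\label{ex}
A finitely generated linear group over any field is virtually residually $p$
for some prime $p$; cf.\ \cite[Chapter 4]{W}. Hence (b) applies to a subgroup
of finite index.

Bunina, Miasnikov and Muliarchyk \cite[Theorem A]{BMM} proved that
torsion-free subgroups of hyperbolic groups satisfy the Atiyah conjecture.
Hence (c) applies, with $L=1$, to every direct limit of torsion-free
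hyperbolic groups.

The proof of (b) does not extend to arbitrary finite quotients. In the group
ring of the cyclic group of order six, generated by $t$, take
$A=t^2-t^3+t^4$ and $B=1+t+\dots+t^5$. Then $AB=B$, while $\rk B=1/6$ and
$\rk A=2/3$.

\section{\bf Poincar\'e duality and the homology of a subgroup}

In this section we bound the size of the relation module of a subgroup. The
properties introduced in \S2 are not assumed here.

\subsection{The intersection map}
Let $G$ be an orientable $PD_3$-group, let $H\subset G$ be a subgroup, and let
$V$ be a left $\Z H$-module. We write
$$\Coind V=\{f:G\to V;\ f(hx)=hf(x)\text{ for } h\in H,\ x\in G\},$$
where $G$ acts by $(gf)(x)=f(xg)$. A subset of $G$ is {\it $H$-finite} if it
lies in finitely many cosets $Hx$. The functions with $H$-finite support form
a submodule of $\Coind V$, which is naturally isomorphic to the induced module
$\Ind V$; cf.\ \cite[III.5]{B}.

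Shapiro's lemma and Poincar\'e duality give the composite
\begin{equation}\label{int}
\begin{split}
\mathcal I:\ H_2(H;V)&\simeq H_2(G;\Ind V)\simeq H^1(G;\Ind V)\\
&\longrightarrow H^1(G;\Coind V)\simeq H^1(H;V),
\end{split}
\end{equation}
which is natural in $V$. We call it the {\it intersection map}.

\begin{theorem}\label{inj}
Suppose that $H\ne1$ and that no nontrivial element of $H$ fixes a nonzero
vector of $V$. Then the intersection map (\ref{int}) is injective.
\end{theorem}

We postpone the proof to \S\ref{pfinj}.

\begin{corollary}\label{bound}
Let $H\ne1$ be a subgroup of infinite index in $G$, generated by $d$ elements.
Let $P$ be the corresponding relation module, defined by the exact sequence of
right modules
\begin{equation}\label{rel}
0\to P\to(\Z H)^d\to\Z H\to\Z\to0.
\end{equation}
Then $P$ is projective and $\dim(P\otimes_{\Z H}\U(H))\le2d$.
\end{corollary}

\begin{proof}
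By a theorem of Strebel \cite{St}, subgroups of infinite index in a
$PD_3$-group have cohomological dimension at most two. Hence $P$ is
projective, and (\ref{rel}) is a projective resolution. Therefore
$$H_2(H;\U)=\ker[P\otimes_{\Z H}\U\to\U^d].$$

The group $G$ is torsion-free. If $h\in H$ is nontrivial, then $1-h$ is
injective on $\ell^2(H)$, and so it is invertible in $\U$. Thus Theorem
\ref{inj} applies to $V=\U$. By naturality, $\mathcal I$ commutes with the
right action of $\U$. A cocycle $H\to\U$ is determined by its values on the
generators, and hence
$$\dim H_2(H;\U)\le\dim H^1(H;\U)\le d.$$
The statement now follows from additivity of dimension.
\end{proof}

\subsection{Proof of Theorem \ref{inj}}\label{pfinj}
By the long exact sequence in cohomology, it is enough to show that
$$H^0(G;\Coind V/\Ind V)=0.$$
The relation between such invariants and ends of pairs of groups is classical;
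compare \cite{KR}.

Fix a finite generating set of $G$. Consider the Cayley graph with edges
$\{x,xs\}$, on which $H$ acts from the left. This graph has one end, since $G$
is infinite and $H^1(G;\Z G)=0$.

Let $f\in\Coind V$ be invariant modulo $\Ind V$. For each generator $s$ the
function $x\mapsto f(xs)-f(x)$ has $H$-finite support. We may therefore choose
an $H$-invariant, $H$-finite set $N\supset H$ containing both endpoints of
every edge along which $f$ changes its value. Then $f$ is constant on each
connected component $C$ of the subgraph spanned by $G\setminus N$.

Let $\partial N$ be the set of vertices outside $N$ which are adjacent to $N$.
It is $H$-invariant and $H$-finite, and it meets every component $C$. Hence
the components fall into finitely many $H$-orbits. There are two cases.

Suppose that the stabilizer of $C$ in $H$ contains an element $h\ne1$. For
$x\in C$ we have $hf(x)=f(hx)=f(x)$. By our assumption on $V$, the function
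$f$ vanishes on $C$.

Suppose that the stabilizer of $C$ is trivial. Then distinct vertices of $C$
lie in distinct $H$-orbits, so $C\cap\partial N$ is finite. Thus only finitely
many edges join $C$ to its complement. The complement contains the infinite
set $H$. Since the graph has one end, $C$ is finite.

It follows that $f$ is supported on the union of $N$ and finitely many orbits
of finite components. This union is $H$-finite, and so $f\in\Ind V$. \qed

\section{\bf Projective modules of finite dimension}

In this section we show how the properties of \S2 turn a bound on the
dimension into finite generation. For groups satisfying the Atiyah conjecture
the result goes back to \cite{KLL}; see also \cite{JL}.

\begin{theorem}\label{proj}
Let $H$ have the gap property or the rounding property. Then every countably
generated projective right $\Z H$-module $P$ with
$\dim(P\otimes_{\Z H}\U)<\infty$ is finitely generated.
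\end{theorem}

\begin{proof}
Write $P=eF$, where $F$ is a free module with a countable basis and $e$ is an
idempotent endomorphism of $F$. Let $F_n$ be the span of the first $n$ basis
vectors, and let $\pi_n:F\to F_n$ be the coordinate projection. Choose
$n_1<n_2<\dots$ with $eF_{n_k}\subset F_{n_{k+1}}$, and set
$$B_k=e\pi_{n_k}:F\to F.$$
The image of $B_k$ is finitely generated and lies in $P\cap F_{n_{k+1}}$. On
this intersection $B_{k+1}$ acts as the identity. Therefore
\begin{equation}\label{chain}
B_{k+1}B_k=B_k.
\end{equation}

Extend these maps to $F\otimes_{\Z H}\U$. Let $W$ be the image of $e$ and let
$W_k$ be the image of $B_k$. Then $W\simeq P\otimes_{\Z H}\U$ is the
increasing union of the $W_k$. Hence the numbers $r_k=\dim W_k$ are
nondecreasing and converge to $\delta=\dim W<\infty$.

By (\ref{chain}) the map $1-B_{k+1}$ vanishes on $W_k$, so
$$\dim\,(1-B_{k+1})W\le\delta-r_k.$$
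Let $x\in P$, and let $\alpha\in\Z H$ be any coordinate of the vector
$y=(1-B_{k+1})x$. The module $y\,\U$ is contained in $(1-B_{k+1})W$ and maps
onto $\alpha\,\U$. Consequently,
\begin{equation}\label{small}
\rk\alpha\le\delta-r_k.
\end{equation}
We claim that for some $k$, independent of $x$, this forces $\alpha=0$.

If $H$ has the gap property with constant $c$, it suffices to take $k$ with
$\delta-r_k<c$.

Suppose that $H$ has the rounding property. The maps $B_k$ and $B_{k+1}$
preserve $F_{n_{k+2}}$. Their restrictions to it are square matrices of ranks
$r_k$ and $r_{k+1}$, and they satisfy (\ref{chain}). Thus there are numbers
$q_k\in\frac1L\Z$ with
$$r_k\le q_k\le r_{k+1}.$$
The sequence $q_k$ converges to $\delta$ and lies in $\frac1L\Z$, so
$q_k=\delta$ for large $k$. Hence $r_k=\delta$ for large $k$. For such $k$
inequality (\ref{small}) gives $\rk\alpha=0$, and so $\alpha=0$.

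In either case we have $x=B_{k+1}x$ for every $x\in P$. Thus $P$ equals the
image of $B_{k+1}$, which is finitely generated.
\end{proof}

\section{\bf Almost coherence}

In this section we combine the preceding results and describe their
consequences.

\begin{theorem}\label{main}
Let $H$ be a finitely generated subgroup of a $PD_3$-group $G$. Suppose that a
subgroup of finite index in $H$ has the gap property or the rounding property.
Then $H$, and every finitely generated subgroup of $H$, is of type $FP_2$.
\end{theorem}

\begin{proof}
The hypothesis passes to subgroups, so it is enough to consider $H$ itself.
Type $FP_2$ is unaffected by passing to subgroups and overgroups of finite
index. We may therefore assume that $G$ is orientable and that $H$ itself has
one of the two properties.

If $H$ is trivial or has finite index in $G$, there is nothing to prove.
Otherwise, by Corollary \ref{bound}, the relation module $P$ of $H$ is a
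countable projective module of finite von Neumann dimension. By Theorem
\ref{proj} it is finitely generated. Thus (\ref{rel}) is a finite resolution
by finitely generated projective modules.
\end{proof}

Proposition \ref{examples} and \S\ref{ex} now give the following.

\begin{corollary}\label{classes}
A $PD_3$-group is almost coherent if a subgroup of finite index in it is
residually $p$, is linear over a field, is left-orderable, or is locally
embeddable into groups satisfying the Atiyah conjecture. \qed
\end{corollary}

For these groups the hypothesis of almost coherence may thus be omitted from
the results of \cite{BB}.

\subsection{Surface subgroups}\label{core}
We will use the algebraic core theorem of Kapovich and Kleiner \cite{KK}, in
the form recorded in \cite{H}: {\it a one-ended subgroup $K$ of type $FP_2$
and of infinite index in an orientable $PD_3$-group is the ambient group of a
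$PD_3$-pair with nonempty boundary. In particular, $K$ contains the
fundamental group of a closed aspherical surface, and $\chi(K)\le0$.} Since
$\chi(K)=1-b_1(K)+b_2(K)$, such a group maps onto $\Z$.

Recall that a group is {\it locally indicable} if each of its nontrivial
finitely generated subgroups maps onto $\Z$. The core theorem implies that
{\it an almost coherent subgroup of infinite index in an orientable
$PD_3$-group is locally indicable.} Indeed, by the theorems of Grushko and
Stallings, a nontrivial finitely generated torsion-free group is a free
product of infinite cyclic groups and finitely generated one-ended groups. In
our situation each factor maps onto $\Z$, and the group retracts onto each
factor.

Together with Theorem \ref{main} this gives the next statement, which answers
Question 14 of \cite{H} for the subgroups considered here.

\begin{corollary}\label{surf}
Let $H$ be as in Theorem \ref{main}, with $G$ orientable and $[G:H]=\infty$.
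Then $H$ is locally indicable. If $H$ is not free, then it contains the
fundamental group of a closed aspherical surface. \qed
\end{corollary}

\subsection{Example}
Let $H$ be a nontrivial finitely generated direct limit of torsion-free
hyperbolic groups, and suppose that $H$ has finite abelianization. By
\S\ref{ex} and Corollary \ref{surf}, $H$ is not a subgroup of infinite index
in any orientable $PD_3$-group. This applies to the simple torsion-free Tarski
monsters constructed as such limits. By contrast, Sapir \cite{Sa} has embedded
Tarski monsters in fundamental groups of closed aspherical 4-manifolds.

\subsection{Necessity of the hypothesis}
Our last result identifies exactly what remains of Hillman's question.

\begin{theorem}\label{equiv}
For an orientable $PD_3$-group $G$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is almost coherent;
\item[(ii)] every subgroup of infinite index is locally indicable;
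\item[(iii)] every subgroup of infinite index satisfies the Atiyah conjecture;
\item[(iv)] every finitely generated subgroup of infinite index has the gap
property or the rounding property.
\end{itemize}
\end{theorem}

\begin{proof}
We saw in \S\ref{core} that (i) implies (ii). Locally indicable groups satisfy
the Atiyah conjecture, by a theorem of Jaikin-Zapirain and L\'opez-\'Alvarez
\cite{JLA}, so (ii) implies (iii). Clearly (iii) implies (iv). Subgroups of
finite index in $G$ are of type $FP_2$, so (iv) implies (i) by Theorem
\ref{main}.
\end{proof}

\end{document}
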